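# On the exactly solvable cases of the SUSY QM scheme for linear differential equations of the second order

Claude

*Autonomous unpublished manuscript*

**Summary.** - The supersymmetric quantum mechanics (SUSY QM) scheme of Klippert and Rosu attaches a Schrödinger potential to a second-order linear equation. For rational coefficients we determine, in two cases, when this potential is exactly solvable. If the Wronskian of the equation is transcendental, a closed-form solution at one nonzero energy forces the potential to be $l(l+1)/(z-z_0)^2$. If the potential is rational, it has a full series of closed-form levels only when it is an iterated SUSY partner of the free particle, the Coulomb potential or the radial oscillator. Nothing is assumed about its poles or its symmetry.

&nbsp;

Every equation

$$A(x)u_{xx}+B(x)u_x+C(x)u=0 \tag{1}$$

can be read as a Schrödinger equation at zero energy. Put $p=B/A$, $q=C/A$ and

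$$R=\exp\Big(-\int^x p\,dx\Big),\qquad z=\int^xR\,dx,\qquad V=-\frac q{R^2},$$

so that $R$ is the Wronskian of Eq. (1). Let a prime denote $D=d/dz$. Then Eq. (1) is the case $E=0$ of

$$-\psi''+V\psi=E\psi,\qquad\text{that is,}\qquad \psi_{xx}+p\psi_x+(q+ER^2)\psi=0, \tag{2}$$

and $y=\psi'/\psi$ obeys the Riccati equation

$$y'+y^2=V-E. \tag{3}$$

Each solution $s$ of Eq. (3) gives a SUSY partner $V-2s'$. Klippert and Rosu [1] used this to extend the Darboux construction, and Mielnik's one-parameter family [2], to any equation (1). They noted that the resulting eigenvalue problem is hard to solve, but gave no criterion for its solvability.

We give such criteria when $A,B,C$ are rational with complex coefficients. Following [3], let $\Lambda$ be the set of $E\in\mathbb C$ for which Eq. (2) has a nonzero Liouvillian solution, meaning one built from algebraic functions, exponentials and quadratures. A SUSY step with Liouvillian $s$ does not change $\Lambda$. Indeed, $D-s$ maps the two solution spaces bijectively except at the factorization energy, where $\exp(\pm\int s\,dz)$ are solutions.

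The first result covers the generic equation, in which $p$ has a multiple pole, has a residue outside $\mathbb Q$, or does not vanish at infinity.

**Theorem 1.** *Let $R$ be transcendental over $\mathbb C(x)$. Then $\Lambda$ contains a nonzero energy if and only if*

$$q=-l(l+1)h^2,\qquad h_x+h^2+ph=0 \tag{4}$$

*for some integer $l\ge0$ and some rational $h(x)$. In that case $V$ is $0$ or $l(l+1)/(z-z_0)^2$, and $\Lambda=\mathbb C$.*

The second result concerns the case where $R$ is algebraic and $V$ is a rational function of $z$. Every rational potential arises in this way, already for $B=0$. For nonconstant $V$ the variables $x$ and $z$ are algebraically dependent, so "Liouvillian" means the same in both. Call two rational potentials *equivalent* if a finite chain of SUSY steps with rational $s$ joins them.

**Theorem 2.** *Let $V$ be a rational function of $z$.*

*(a) If the growth of $V$ at infinity is not quadratic, then $\Lambda$ is infinite if and only if $V$ is equivalent to a constant or to*

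$$v+\frac c{z-z_0}+\frac g{(z-z_0)^2},\qquad c\neq0. \tag{5}$$

*(b) If the growth is quadratic and $\frac12<\sigma\le1$, then $\sum_{E\in\Lambda}(1+|E|)^{-\sigma}$ diverges if and only if $V$ is equivalent to*

$$v+\omega^2(z-z_0)^2+\frac g{(z-z_0)^2},\qquad \omega\neq0. \tag{6}$$

Thus in case (b) the number of closed-form levels with $|E|\le N$ either grows at least linearly in $N$, or is $O(N^{1/2+\epsilon})$ for every $\epsilon>0$.

Potentials with infinite $\Lambda$ were named algebraically solvable in [3], where $\Lambda$ was computed for the standard families. Polynomial and Laurent polynomial potentials were studied in [4]. The classifications known to us that allow arbitrarily many poles start from much stronger hypotheses. Duistermaat and Grünbaum [5], Oblomkov [6], and Grigorev and Mukhin [7] assume trivial monodromy (up to sign in [7]) at every energy. García-Ferrero, Gómez-Ullate and Milson [8], whose setting also includes the Jacobi family, assume a polynomial eigenfunction in all but finitely many degrees. The closest work is that of Combot [9], who classifies the rational potentials whose solutions at *every* energy are rigid functions, essentially Whittaker functions. In Theorem 2, solvability at every energy is a conclusion, drawn from a set of levels that may have density zero.

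&nbsp;

Both proofs start from two algebraic lemmas. The idea of the first is due to Drach (see Brezhnev [10]), and the second is a standard step in finite-gap theory [11]. Let $K$ be a differential field with constants $\mathbb C$ that contains $V$, and let $E$ be an indeterminate with $E'=0$.

**Lemma 1.** *If Eq. (3) has a solution algebraic over $K(E)$, then some monic polynomial $F\in K[E]$ satisfies*

$$F'''=4(V-E)F'+2V'F. \tag{7}$$

*Proof.* Expand algebraic solutions in Puiseux series at $E=\infty$. Since $D$ does not raise the degree in $E$, the leading term is $\pm\sqrt{-E}$. Two solutions satisfy $(y_1-y_2)'=-(y_1+y_2)(y_1-y_2)$, so they coincide if their leading terms do. Hence there are at most two algebraic solutions. Neither lies in $K(E)$, so they form a conjugate pair $y_\pm$.

Put $w=1/(y_+-y_-)$. Then $w^2\in K(E)$ and $y_\pm=(w'\pm1)/(2w)$. Substitution in Eq. (3) gives

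$$w'^2-2ww''+4(V-E)w^2=1, \tag{8}$$

and differentiation shows that $w$ solves Eq. (7).

Write $w^2=-\frac14\prod P_i^{2\mu_i}$ with $P_i$ monic and irreducible in $K[E]$. If $P_i'\ne0$, then $P_i$ does not divide $P_i'$. The triple pole of $w'''/w$ along $P_i$ must cancel, so $\mu_i(\mu_i-1)(\mu_i-2)=0$. The factors with $P_i'=0$ are constants for $D$, and dropping them from $w$ leaves $F$. ∎

Take such an $F$ of least degree $n$. It is unique, because any polynomial solution of Eq. (7) has a constant leading coefficient. If $n=0$, then $V$ is constant. The polynomial

$$\Delta(E)=F'^2-2FF''+4(V-E)F^2 \tag{9}$$

has constant coefficients and leading term $-4E^{2n+1}$.

**Lemma 2.** *Let $E_0$ be a multiple root of $\Delta$. Then $s=F'/(2F)|_{E=E_0}$ solves Eq. (3) at $E_0$, and Eq. (7) for $V-2s'$ has a monic solution of degree $n-1$.*

*Proof.* Minimality gives $F(E_0)\neq0$, and $\Delta(E_0)=0$ is the Riccati equation for $s$. The solutions of Eq. (7) are spanned by products $\psi_1\psi_2$ of solutions of Eq. (2). The linear map

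$$F\mapsto \tilde F=\tfrac12F''-(V-E)F-sF'+s^2F$$

sends $\psi_1\psi_2$ to $(\psi_1'-s\psi_1)(\psi_2'-s\psi_2)$, so $\tilde F$ solves Eq. (7) for the partner. It is monic of degree $n+1$, and $4F\tilde F=(F'-2sF)^2-\Delta$ shows that $(E-E_0)^2$ divides it. ∎

*Proof of Theorem 1.* If Eq. (4) holds with $h\ne0$, then $(R/h)_x=R$, so $R/h=z-z_0$ and $V=l(l+1)/(z-z_0)^2$. This potential comes from $0$ by $l$ SUSY steps, so $\Lambda=\mathbb C$. If $h=0$, then $V=0$.

Conversely, let $0\neq E_1\in\Lambda$ and $K=\mathbb C(x,R)$. By Kolchin's theorem [12], some solution has a logarithmic derivative $Y=\psi_x/\psi$ algebraic over $K$. It satisfies $Y_x+Y^2+pY+q+T=0$, where $T=E_1R^2$ is transcendental over $\mathbb C(x)$ and $T_x=-2pT$. For indeterminate $E$, the element $ER^2$ has the same two properties. The resulting isomorphism of differential fields extends to their algebraic closures, so Lemma 1 applies.

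We show by induction on $n$ that any $V\in\mathbb C(x)R^{-2}$ which admits a polynomial $F$ equals $l(l+1)/\zeta^2$, where $\zeta=z-z_0$. If $n=0$, then $V$ is constant and hence zero.

Let $n\geq1$. For $b\in\mathbb C^*$, the automorphism $R\mapsto R/b$, $E\mapsto b^2E$, which fixes $x$, multiplies $D$ by $b$ and $V-E$ by $b^2$. By uniqueness it multiplies $F$ by $b^{2n}$, and therefore $\Delta$ by $b^{4n+2}$. Thus $\Delta=-4E^{2n+1}$, and Lemma 2 applies at $E_0=0$. The automorphism multiplies $s$ by $b$, so $s\in\mathbb C(x)R^{-1}$. The induction hypothesis for the partner gives

$$s^2-s'=l(l+1)/\zeta^2,\qquad\text{while}\qquad V=s^2+s'.$$

If $l=0$, then $s=0$ or $s=-1/\zeta$ for some $z_0$, so $V=0$ or $2/\zeta^2$.

If $l\ge1$, then $\zeta^2\in\mathbb C(x)R^2$. Hence $\zeta$ is transcendental over $\mathbb C(x)$, while $s\zeta$ is algebraic. Now $-s$ is the logarithmic derivative of some $c_1\zeta^{l+1}+c_2\zeta^{-l}$, and $s\zeta$ would be a nonconstant rational function of $\zeta$ if $c_1c_2\neq0$. So $s=-(l+1)/\zeta$ or $s=l/\zeta$, and $V$ is $(l+1)(l+2)/\zeta^2$ or $l(l-1)/\zeta^2$. This completes the induction.

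Finally, if $V\ne0$, put $h=R/\zeta$. Then $h^2$ is rational, and so is $h=-p-h_x/h$. This is Eq. (4). ∎

&nbsp;

*Proof of Theorem 2.* Sufficiency is classical. A constant potential has $\Lambda=\mathbb C$. If $g=\rho(\rho-1)$, the potentials (5) and (6) have Laguerre-type solutions at the energies $v-c^2/(4(n+\rho)^2)$ and $v+\omega(4n+2\rho+1)$ respectively, for all large integers $n$.

For necessity, lower $\sigma$ if needed so that $\frac12<\sigma<1$. Call a set of energies *thick* if $\sum(1+|E|)^{-\sigma}$ diverges over it. Call an entire function *small* if it is bounded by $M\exp(M|E|^{1/2})$, where $M$ denotes various constants. By Jensen's formula, a small function that vanishes on a thick set is identically zero.

After an affine change of $z$ and $E$, we may assume that $V(\infty)=0$ if $V$ is bounded at infinity, and that $V=z^2+O(1/z)$ if $V$ grows quadratically.

*(i) Only two behaviours at infinity need be considered.* Suppose first that Eq. (3) has a solution algebraic over $\mathbb C(z,E)$, and take $F$ from Lemma 1. As $F$ is monic, it does not tend to zero as $z\to\infty$ for generic $E$. The right side of Eq. (9) is independent of $z$, so $V$ and $F$ are bounded at infinity and $\Delta=-4E\,F(\infty,E)^2$. This has a multiple root if $n\ge1$. Repeated use of Lemma 2 shows that $V$ is equivalent to a constant. We exclude this case from now on.

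It follows that, for each $N$, only finitely many energies admit a rational solution $y$ of Eq. (3) of degree at most $N$, or a solution $w$ of Eq. (8) with $w^2$ rational of degree at most $N$. Indeed, these energies form a constructible set. If it were infinite, it would contain a number transcendental over the field generated by the coefficients of $V$. This would give a solution algebraic over $\mathbb C(z,E)$.

For $E\neq0$, infinity is an irregular singular point. By Kovacic's theorem [12], a nonzero $E\in\Lambda$ therefore gives a solution $y$ that is rational or quadratic over $\mathbb C(z)$.

In the quadratic case, $w=1/(y_+-y_-)$ has a rational square and solves Eqs. (7) and (8). Its finite poles are poles of $V$. At these points and at infinity, the leading terms of Eq. (7) restrict its exponent to at most three values independent of $E$. So $w^2$ has bounded degree, and this case occurs finitely often.

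A rational $y$ has simple poles with residue 1 at some number $d$ of ordinary points. At each pole of $V$, Eq. (3) allows at most two principal parts of $y$, both independent of $E$. Call their residues $\rho_j$. At infinity, $y$ is a polynomial plus $r/z+O(z^{-2})$, where $r=d+\sum\rho_j$.

Since $d$ must be unbounded, so must $r$. If $V$ grows like an odd power, there is no rational $y$. If it grows like $z^{2m}$ with $m\ge2$, or if $V=O(z^{-2})$, then $r$ takes at most two values. Two cases remain:

$$\text{(I)}\quad V=\frac cz+O(z^{-2}),\quad c\ne0,\qquad y=\kappa+\frac rz+\cdots,\qquad E=-\kappa^2,\quad r=\frac c{2\kappa};$$

$$\text{(II)}\quad V=z^2+O(z^{-1}),\qquad y=\pm z+\frac rz+\cdots,\qquad E=\mp(2r+1).$$

In case (I) the energies tend to zero, so they form a thick set. In case (II) they do so by hypothesis. Pass to a thick subset $S$ on which the principal parts and the sign are fixed. In case (II) we may take the upper sign, replacing $V(z),E$ by $-V(iz),-E$ if necessary. For $E\in S$, write $\psi_E=\exp\int y\,dz$.

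*(ii) The poles of $V$ are at most double.* A pole of odd order greater than two admits no rational $y$. Suppose there is a pole of order $2m\ge4$, and let $t$ be the coordinate $z$ centred at it. Let $Y=at^{-m}+\cdots$ be the fixed principal part of $y$, and put $U=\exp\int Y\,dt$.

For $E\in S$ we can normalize $\psi_E=Uf$, with $f=\sum f_nt^n$ convergent and $f_0=1$. It satisfies

$$f''+2Yf'=(V-Y'-Y^2-E)f,\qquad V-Y'-Y^2=O(t^{-m}).$$

Thus $2anf_n$ equals $-Ef_{n-m-1}$ plus a combination of $f_0,\dots,f_{n-1}$ with coefficients independent of $E$. This recursion defines $f_n(E)$ as a polynomial of degree at most $n/(m+1)$. The coefficient of $E^l$ in $f_{l(m+1)}$ is

$$\frac1{l!}\Big(\frac{-1}{2a(m+1)}\Big)^l. \tag{10}$$

Fix $E_1\in S$ and write $\psi_1=\psi_{E_1}$. Choose a short segment from $0$ to $t_1$ on which $at^{1-m}>0$, so that $|\psi_1|$ increases along it. On this segment consider

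$$\eta(t)=1+(E_1-E)\int_0^t\!\!\int_0^{t'}\frac{\psi_1(t'')^2}{\psi_1(t')^2}\,\eta(t'')\,dt''dt'.$$

The kernel has modulus at most 1. Iteration therefore gives a unique bounded solution, and $\eta(t_1)$ and $\eta'(t_1)$ are small functions of $E$. The product $\psi_1\eta$ solves Eq. (2), and by uniqueness it equals $\psi_E$ for $E\in S$.

Continue $\psi_1\eta/U$ once around the circle $|t|=|t_1|$ and integrate it against $t^{-n-1}dt/2\pi i$. By Gronwall's inequality the result is an entire function bounded by $M|t_1|^{-n}\exp(M|E|^{1/2})$, with $M$ independent of $n$. It agrees with $f_n(E)$ on $S$, hence everywhere. Cauchy's estimate on $|E|=l^2$ now bounds the number (10) by $M^ll^{-2l}$, which is false for large $l$.

*(iii) Each remaining pole is apparent or singles out one solution.* Call a pole $z_1$ *apparent* if all solutions are meromorphic there for all $E$. At any pole, $\psi_E$ is a multiple of a Frobenius series

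$$\varphi=(z-z_1)^\rho\,(1+\varphi_1(z-z_1)+\cdots),$$

with $\rho$ fixed on $S$. The recursion expresses $n(n+2\rho-1)\varphi_n$ as $-E\varphi_{n-2}$ plus a combination of earlier coefficients with weights independent of $E$.

Suppose that $n_0=1-2\rho$ is a positive integer. The compatibility condition at $n=n_0$ is a polynomial in $E$ that vanishes on $S$, hence identically. For even $n_0$ this polynomial has degree exactly $n_0/2$. So $n_0$ is odd, $\rho$ is an integer, and the pole is apparent.

At a non-apparent pole, therefore, $2\rho\notin\{0,-1,-2,\dots\}$, and $\varphi$ is uniquely defined and entire in $E$. Put $E=-\kappa^2$ and $\tau=\kappa(z-z_1)$. In the variable $\tau$, Eq. (2) is holomorphic in the parameter $1/\kappa$ and reduces to a Bessel equation at $1/\kappa=0$. Hence, as $\kappa\to\infty$,

$$\kappa^\rho\varphi\to\gamma\sqrt{2\pi\tau}\,I_{\rho-1/2}(\tau),\qquad \gamma=2^{\rho-1}\pi^{-1/2}\,\Gamma(\rho+\tfrac12)\neq0, \tag{11}$$

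locally uniformly in $\tau\neq0$. On the part $|\tau|\geq1$ of a fixed path leaving $z_1$, we have $|V-E|\le M|\kappa|^2$. By Gronwall's inequality, $\varphi$ and $\varphi'$ at any ordinary point are small functions.

We also need $\varphi$ along a line $z=z_1+te^{i\theta}$, $t>0$, free of other poles, in two settings:

- a bounded segment, with $k=\kappa$ and $|\arg(\kappa e^{i\theta})|\le\pi/4$;
- in case (II), an infinite ray, with $k=(\kappa^2+z^2)^{1/2}$, $|\arg\kappa|\le\alpha:=\pi/(4\sigma)$ and $|\theta|<\frac12(\frac\pi2-\alpha)$.

In both settings, for large $\kappa$, $|k|$ is comparable to $|\kappa|+t$ and $\mathrm{Re}(e^{i\theta}k)>0$. Put $\xi=\int_{z_1}^zk\,dz$. We claim that as $\kappa\to\infty$, uniformly for $t$ bounded away from zero,

$$\varphi=\gamma\kappa^{1/2-\rho}k^{-1/2}e^{\xi}(1+o(1)),\qquad \varphi'/\varphi=k(1+o(1)). \tag{12}$$

To see this, fix a large $\tau_0$ and consider $t\geq\tau_0/|\kappa|$. As $\mathrm{Re}\,\xi$ is increasing, the Liouville–Green theorem [13] gives solutions $u_\pm=k^{-1/2}e^{\pm\xi}(1+\varepsilon_\pm)$ with $|\varepsilon_\pm|,|\varepsilon_\pm'/k|\le e^J-1$, where

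$$J=\int\big|k^{-1}(V-E-k^2)-k^{-1/2}(k^{-1/2})''\big|\,dt.$$

Since $V-E-k^2=O(t^{-2}+t^{-1})$, we have $J=O(1/\tau_0)+o(1)$. Match at $|\tau|=\tau_0$, using Eq. (11) and $\sqrt{2\pi\tau}\,I_{\rho-1/2}(\tau)=e^\tau(1+O(1/\tau))$, together with their derivatives. This gives

$$\varphi=\gamma\kappa^{1/2-\rho}\big[(1+\delta_1)u_++\delta_2e^{2\xi_0}u_-\big],\qquad \delta_1,\delta_2=O(1/\tau_0)+o(1),$$

where $\xi_0$ is the value of $\xi$ at the matching point. As $|e^{2\xi_0-2\xi}|\le1$ and $\tau_0$ is arbitrary, Eq. (12) follows.

*(iv) At most one pole is non-apparent.* Suppose $z_1$ and $z_2$ both are. Join them by pole-free segments to a point $z_*$ close to their midpoint. The Wronskian of their two Frobenius solutions at $z_*$ is small. It vanishes on $S$, where both solutions are multiples of $\psi_E$, so it vanishes identically.

Now let $\kappa\to\infty$ with $\kappa(z_2-z_1)>0$. Apply Eq. (12) at $z_1$ with $\kappa$, and at $z_2$ with $-\kappa$. The two logarithmic derivatives at $z_*$ are asymptotic to $\kappa$ and $-\kappa$, a contradiction.

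*(v) Equal Stokes data imply equivalence.* For large $|z|$ on the Riemann surface of $\log z$, there are unique solutions $\chi_j$, $j\in\mathbb Z$, with the following differentiable asymptotics [14]:

| case | $j$ even | $j$ odd | valid for |
|---|---|---|---|
| (I), $r=c/(2\kappa)$ | $z^{-r}e^{-\kappa z}$ | $z^re^{\kappa z}$ | $\lvert\arg(\kappa z)-j\pi\rvert<3\pi/2$ |
| (II), $r=-(E+1)/2$ | $z^{-r-1}e^{-z^2/2}$ | $z^re^{z^2/2}$ | $\lvert\arg z-j\pi/2\rvert<3\pi/4$ |

Let $a_j$ be the exponent of $z$ in $\chi_j$, and let $\nu=2$ in case (I) and $\nu=4$ in case (II). Consecutive $\chi_j$ are independent, and

$$\chi_{j+1}=\chi_{j-1}+T_j\chi_j,\qquad \chi_{j+\nu}(e^{2\pi i}z)=e^{2\pi ia_j}\chi_j(z). \tag{13}$$

In case (II), the $\chi_j$ and the Stokes multipliers $T_j$ are entire in $E$.

Suppose that all poles other than $z=0$ are apparent. Let $g=\rho(\rho-1)$ be the coefficient of $z^{-2}$ in $V$ at the origin. Put $V_0=c/z+g/z^2$ in case (I) and $V_0=z^2+g/z^2$ in case (II), and mark the data of $V_0$ by a superscript $0$. We claim that $V$ is equivalent to $V_0$ if, for uncountably many $E$, there is a $\beta\ne0$ with

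$$T_j^0=\beta T_j\quad(j\text{ even}),\qquad T_j^0=T_j/\beta\quad(j\text{ odd}). \tag{14}$$

Multiply the odd $\chi_j$ by $\beta$, so that the two families obey the same relations (13). Let $\Psi_j$ be the Wronski matrix of $\chi_j,\chi_{j+1}$. Then $G=\Psi_j(\Psi_j^0)^{-1}$ is independent of $j$ and single-valued. It is meromorphic at the apparent poles, and it has moderate growth at $0$ by (ii). It grows at most polynomially at infinity, where the exponentials cancel. So $G$ is rational.

The first row $(a,b)$ of $G$ maps solutions $\psi^0$ for $V_0$ to solutions $a\psi^0+b(\psi^0)'$ for $V$. This means that

$$a''+2(V_0-E)b'+V_0'b=(V-V_0)a,\qquad 2a'+b''=(V-V_0)b. \tag{15}$$

The poles of $a$ and $b$ lie in a fixed finite set. For infinitely many $E$ their orders, including the order at infinity, obey one common bound. Under this bound, Eq. (15) is a finite linear system whose matrix is polynomial in $E$. It has a kernel for infinitely many $E$, so it has a nonzero solution $a=\sum A_i(z)E^i$, $b=\sum B_i(z)E^i$ with $A_i,B_i$ rational.

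Put $H=-D^2+V$, $H_0=-D^2+V_0$ and $L=\sum(A_i+B_iD)H_0^i\ne0$. The operator $HL-LH_0$ kills every eigenfunction of $H_0$, so $HL=LH_0$.

The passage from $L$ to a chain of SUSY steps is known [6, 8], and we recall it. Take $L$ of least order. If the order is zero, then $V=V_0$. Otherwise $H_0$ preserves $\ker L$ and has an eigenfunction $\psi$ there, with eigenvalue $E_0$. The remainder of $L$ on right division by $H_0-E_0$ is nonzero by minimality, and it kills $\psi$. So $s=\psi'/\psi$ is rational and $L=L_1(D-s)$. The operator $L_1$ intertwines the partner of $H_0$ with $H$, and induction on the order proves the claim.

*(vi) Case (I) gives the Coulomb potential.* Translate the non-apparent pole, if there is one, to the origin. The monodromy along a large circle then has trace $2\cos2\pi\rho$ for both $V$ and $V_0$. Computing this trace from Eq. (13) gives

$$2\cos2\pi\rho=2\cos2\pi r+e^{2\pi ir}T_0T_1 .$$

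So $T_0T_1=T_0^0T_1^0\neq0$ outside a countable set of energies, and Eq. (14) holds for $j=0,1$. By Eq. (13), $T_{j+2}/T_j$ is the same for both potentials. Hence Eq. (14) holds for all $j$, which proves part (a).

*(vii) Case (II) gives the oscillator.* If all poles are apparent, we use Oblomkov's theorem [6]: a quadratically growing rational potential whose poles are all apparent is equivalent to a harmonic oscillator.

Otherwise let $z_1$ be the non-apparent pole. Along a ray as in (iii), define the entire function $Q=\frac12\mathrm{Wr}(\chi_0,\varphi)$, so that $\varphi\sim Q(E)z^re^{z^2/2}$ whenever $Q(E)\ne0$. As $z\to\infty$,

$$\int_0^z(\kappa^2+t^2)^{1/2}dt=\frac{z^2}2+\frac{\kappa^2}4+\frac{\kappa^2}2\log\frac{2z}\kappa+o(1).$$

Equation (12) therefore gives

$$Q(-\kappa^2)=\gamma\kappa^{1/2-\rho}\,(2/\kappa)^{\kappa^2/2}\,e^{\kappa^2/4-\kappa z_1}(1+o(1)),\qquad |\arg\kappa|\le\alpha. \tag{16}$$

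Mark by a star the data of the reflected potential $V(-z)$, whose non-apparent pole is $-z_1$. Then

$$Q/Q^*=e^{-2\kappa z_1}(1+o(1)). \tag{17}$$

For $E\in S$ we have $\varphi=(z-z_1)^\rho e^{z^2/2}P(z)$ with $P$ rational, and $\varphi^*=(z+z_1)^\rho e^{z^2/2}P(-z)$. Hence $Q^*=\pm Q$ on $S$. The degree $r-\rho$ of $P$ is an integer bounded below, so $\kappa^2=2r+1$ tends to infinity along $S$ with $\arg\kappa\to0$.

For large $\kappa_0$ and $M$, the function $((Q/Q^*)^2-1)e^{-M\kappa}$ is bounded and holomorphic in the sector $|\arg(\kappa-\kappa_0)|<\alpha$. The variable $w=(\kappa-\kappa_0)^{2\sigma}$ maps this sector onto the right half-plane. The zeros supplied by $S$ have $|w|\sim|E|^\sigma$ and $\arg w\to0$. As $S$ is thick, they violate Blaschke's condition $\sum\mathrm{Re}\,w/(1+|w|^2)<\infty$. So the function vanishes identically, and Eq. (17) forces

$$z_1=0,\qquad Q\equiv Q^*. \tag{18}$$

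We now use the Wronskians $W_j=\mathrm{Wr}(\chi_j,\varphi)$, familiar from the ODE/IM correspondence [15]. Put $\lambda_j=-e^{i\pi(a_j+\rho)}$, which depends only on the parity of $j$. Equation (13) and the substitution $z\mapsto e^{i\pi}z$ give

$$W_{j+1}-W_{j-1}=T_jW_j,\qquad W_{j+4}=\lambda_j^2W_j,\qquad W_{j+2}=\lambda_jW_j^*. \tag{19}$$

As $W_0=2Q$, Eq. (18) shows that, for even $j$,

$$W_{j+2}=\lambda_jW_j. \tag{20}$$

To reach odd $j$, we show that the zeros of $Q$ are a second thick series of closed-form levels. They are simple, because Eqs. (19) and (20) give

$$(T_0+\lambda_0T_2)W_0=(\lambda_1^2-1)W_{-1},$$

where $W_0$ and $W_{-1}$ have no common zero and $\lambda_1^2-1$ has only simple zeros.

Also, $Q$ has finite order. The Liouville–Green theorem with $k^2=z^2-E$ on $z\ge M(1+|E|)$ bounds $\chi_0$ and $\chi_0'$ at the endpoint by $\exp O((1+|E|)^2)$. Gronwall's inequality carries this bound to a fixed point.

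If the zeros were not thick, Hadamard's theorem would write $Q$ as the exponential of a polynomial times a function $\Pi$ of order at most $\sigma<1$. On a sequence of circles tending to infinity, $\log|\Pi|=o(|E|)$ [16]. But Eq. (16) gives $\log|Q|\sim-\frac14|E|\log|E|$ as $E\to-\infty$, and no polynomial grows at this rate. So the zeros are thick.

At a zero of $Q$ all even $W_j$ vanish, so $\varphi$ is a multiple of every even $\chi_j$. The meromorphic function $z^{-\rho}e^{z^2/2}\varphi$ then grows at most polynomially in all directions, and so is rational. Consequently, for the potential $-V(iz)$, the Frobenius solution is $z^\rho e^{z^2/2}$ times a rational function on a thick set of energies.

The argument that gave Eq. (18) thus applies to $-V(iz)$. Its functions $Q,Q^*$ at energy $-E$ are $W_1,W_1^*$ times a common nonzero factor. Hence $W_1=W_1^*$, and Eq. (20) holds for odd $j$ too.

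The even potential $V_0=z^2+g/z^2$ satisfies Eq. (20) with the same $\lambda_j$. By Eq. (16) and its rotated version, no $W_j$ or $W_j^0$ vanishes identically. Outside a countable set of energies, $W_j/W_j^0$ is therefore finite, nonzero and dependent only on the parity of $j$. The first relation in Eq. (19) now gives Eq. (14) with $\beta=W_0W_1^0/(W_0^0W_1)$. By (v), $V$ is equivalent to $V_0$. ∎

The divergence condition in (b) can often be dropped. Let $V=z^2+O(1/z)$ have at most double poles, none on the real or imaginary axis, and let $\Lambda$ be merely infinite. Steps (i) and (iii) and Eq. (17) remain valid with $S$ infinite. On $S$, the solution $\varphi$ at a non-apparent pole $z_1$ is $e^{z^2/2}\prod(z-z_j)^{\rho_j}$ times a polynomial, so $|Q/Q^*|$ is constant there. Since $\mathrm{Im}\,\kappa\to0$ along $S$, Eq. (17) gives $\mathrm{Re}\,z_1=0$, which was excluded. Thus all poles are apparent, and $V$ is equivalent to a harmonic oscillator by [6].

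&nbsp;

We close with some examples. The Hermite equation, considered in [1], has $p=-2x$, $q=2n$ and $R=e^{x^2}$. For $n\ne0$, Eq. (4) would make $h$ a nonzero constant equal to $2x$, which is impossible. Hence $\Lambda=\{0\}$ for $n=1,2,\dots$, which proves the non-solvability asserted in [1]. The same holds for the SUSY partner and for every member of Mielnik's family, since these come from Liouvillian steps. Laguerre's equation also has transcendental $R$, and $q=n/x$ is not a square, so again $\Lambda=\{0\}$.

A simple pole of $V$ produces a logarithm at every energy, so it is never apparent. By steps (i)–(iv), a rational potential with two simple poles has finite $\Lambda$ unless it grows quadratically. This covers the Lorentzian well $g/(1+z^2)$ and the two-centre potential $c_1/(z-1)+c_2/(z+1)$, for all nonzero couplings. The oscillator $z^2+g/(1+z^2)$ with $g\ne0$ has $O(N^{1/2+\epsilon})$ closed-form levels in $|E|\le N$.

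Two questions are not settled here. The first is whether a quadratically growing rational potential can have $\Lambda$ infinite but too sparse for (b). The second is the classification when $R$ is algebraic and $V$ is not rational in $z$. Bessel's equation of order zero, the other example of [1], belongs to this class. It has $z=\ln x$ and $V=-e^{2z}$ (not $-z^2$, as stated there), and its closed-form levels are the half-integer Bessel cases $E=-(n+\frac12)^2$.

&nbsp;
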